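\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rec}[thm]{Recall}
\newtheorem{rmk}[thm]{Remark}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\id}{id}
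\DeclareMathOperator*{\colim}{colim}

\title[Whitman's theorem for $\infty$-categories]{Whitman's theorem for free bicompletions of $\infty$-categories, enriched $\infty$-categories, and sketches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adjoin limits and colimits of prescribed shapes to an $\infty$-category, freely and simultaneously. We show that the result is characterised by a homotopical form of Whitman's conditions for free lattices: the generators are atoms, and the space of maps from a limit to a colimit is a pushout built from simpler mapping spaces. This extends Joyal's theory of free bicomplete categories to $\infty$-categories, as he proposed. The theorem holds for enrichment in any presentably symmetric monoidal $\infty$-category and for arbitrary classes of weights. We also allow relations, in the form of limits and colimits among the generators that must be preserved; the pushout square is then replaced by a cube. As an application, we show that the free $\infty$-category with products and coproducts on an ordinary category is always a $(2,1)$-category, and we determine exactly when it is an ordinary category.
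\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\I$ and $\J$ be classes of small $\infty$-categories. Call a locally small $\infty$-category \emph{bicomplete} if it has limits of all shapes in $\I$ and colimits of all shapes in $\J$, and call a functor \emph{bicontinuous} if it preserves them. A \emph{free bicompletion} of a small $\infty$-category $C$ is a functor $C\to\Lambda$, with $\Lambda$ bicomplete, such that restriction identifies bicontinuous functors $\Lambda\to E$ with arbitrary functors $C\to E$ for every bicomplete $E$.

If $\I$ is empty, then $\Lambda$ consists of presheaves and the Yoneda lemma computes its mapping spaces. In general one must understand maps from a limit to a colimit, and neither universal property describes these. The following theorem does so, in terms that are defined at \ref{defn:soft} below.

\begin{thm}\label{thm:main}
Every small $\infty$-category $C$ has a free bicompletion. A functor $j\colon C\to L$ to a bicomplete $\infty$-category is a free bicompletion if and only if
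\begin{enumerate}[label=(\roman*)]
\item $j$ is fully faithful,
\item each object $jc$ is an atom,
\item $L$ is soft, and
\item the image of $j$ generates $L$ under $\I$-limits and $\J$-colimits.
\end{enumerate}
\end{thm}

The prototype is Whitman's solution of the word problem for free lattices \cite{Wh}, in which $a_1\wedge a_2\le b_1\vee b_2$ holds only if some $a_i$ lies below the join or the meet lies below some $b_k$. Joyal found the corresponding theorem for ordinary and enriched categories \cite{J1,J2}, and has proposed extending the theory to $\infty$-categories \cite{J3}. Theorem~\ref{thm:main} provides this extension.

It is a special case of our principal result, Theorem~\ref{thm:general}, which goes further in two ways. First, categories may be enriched in any presentably symmetric monoidal $\infty$-category, with arbitrary weights for the limits and colimits. This covers spectral categories, and $(\infty,2)$-categories with lax limits and colimits. Second, we may mark a set of limits and colimits that already exist in $C$ and require the bicompletion to preserve them. Maps that factor through $C$ then contribute a correction term. For lattices this is Dean's theorem \cite{De}.

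The higher mapping spaces are nontrivial even when all the input is discrete. In the free $\infty$-category with finite products and coproducts on no generators,
\[ \Map(0\times 0,\,1+1)\simeq S^1 . \]
Theorem~\ref{thm:coherence} shows that for products and coproducts no homotopy appears above degree one, and says exactly when fundamental groups appear.

\subsection*{Atoms and softness}

\begin{defn}\label{defn:soft}
Let $L$ be bicomplete. Below, $A\colon I\to L$ ranges over diagrams with $I\in\I$ and has limit $a$, while $B\colon J\to L$ ranges over diagrams with $J\in\J$ and has colimit $b$. An object $x$ is an \emph{atom} if the maps
\[ \colim_{k\in J}L(x,Bk)\to L(x,b)\qquad\text{and}\qquad \colim_{i\in I\op}L(Ai,x)\to L(a,x) \]
are always equivalences. The $\infty$-category $L$ is \emph{soft} if the square
\begin{equation}\label{eq:soft}
\vcenter{\xymatrix{
\colim_{i,k}L(Ai,Bk)\ar[r]\ar[d] & \colim_i L(Ai,b)\ar[d]\\
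\colim_k L(a,Bk)\ar[r] & L(a,b)}}
\end{equation}
is always a pushout of spaces.
\end{defn}

\subsection*{Outline of the proof}

Section~\ref{sec:existence} constructs free bicompletions. Their hom-objects are then found in two steps, carried out in sections~\ref{sec:fact} and~\ref{sec:whitman}:
\begin{enumerate}[label=(\Roman*)]
\item For a transformation $P\to G$ of functors on a bicomplete category, show that the factorisations $Px\to X\to Gx$ form a bicomplete category.
\item Use freeness to choose such a factorisation bicontinuously in $x$, and use the Yoneda lemma to exhibit $P\to G$ as a retract of its first factor.
\end{enumerate}

Step (I) applies the central idea of Riehl and Verity's completeness theorem for algebras \cite{RV}. They observe that a relative universal property survives pullback, and that a cell imposes a continuity requirement only at its final vertex. Limits therefore lift through constructions involving functors that do not preserve them. We need exactly this, since for us $G=\Lambda(a,-)$ preserves limits, whereas $P=\colim_i\Lambda(Ai,-)$ need preserve neither limits nor colimits. The failure of $P$ to preserve colimits is corrected by a pushout, which becomes the square \eqref{eq:soft}.

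Besides Whitman, Dean and Joyal, the closest earlier work is that of Cockett and Seely, who treat ordinary categories with finite products and coproducts by cut elimination \cite[Theorem 4.8]{CSe}; see also \cite{CSa}. The notions of atom and softness are Joyal's. So, for ordinary categories, is the idea of factoring a transformation into a relatively cocontinuous and a relatively continuous part \cite{J3}, and we do not claim that our strategy differs from his in that case. Choosing a section of a glued category over a free one is Freyd's method (see \cite{LSc}), and Day's doubling construction \cite{Da} plays a similar role for lattices. Other results on lifting limits without preservation hypotheses are in \cite{LSh,Ko}. We know of no earlier proof of Theorem~\ref{thm:main}, and we have not found the version with relations in the literature even for ordinary categories.

\section{Weighted limits and free bicompletions}\label{sec:existence}

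Fix a presentably symmetric monoidal $\infty$-category $\V$. A \emph{$\V$-category} is an $\infty$-category enriched in $\V$. It may have a large collection of objects, but its hom-objects lie in $\V$. Functors and transformations between $\V$-categories are enriched, and form $\infty$-categories $\Fun(D,E)$.

A \emph{weight} is a functor $W\colon I\to\V$ with $I$ small. A \emph{cone} $\lambda=(W,A,a)$ in $L$ consists of a weight, a diagram $A\colon I\to L$, an object $a$, and a map $W\to L(a,A-)$. It is a \emph{limit cone} if $L(x,a)\to\{W,L(x,A-)\}$ is invertible for all $x$, and we then write $a=\{W,A\}$. A \emph{cocone} $\nu=(U,B,b)$ is a cone in $L\op$, and colimits are written $U\star B$. The words \emph{complete} and \emph{cocomplete} refer to all weights. When $\V$ is the $\infty$-category of spaces, a weight constant at a point gives an ordinary limit.

\begin{rec}[enriched $\infty$-categories]\label{rec:enriched}
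We use the following standard facts from \cite{GH,Hi1,Hi2,He1,He2}. For spaces, see \cite{HTT}.
\begin{enumerate}[label=(\alph*)]
\item Pullbacks of $\V$-categories are computed on spaces of objects and on hom-objects. A well-ordered chain of full embeddings has a union, which $\Fun(-,E)$ carries to a limit. A fully faithful, essentially surjective functor is an equivalence, and a transformation with invertible components is invertible.
\item If $\B$ is complete and cocomplete, so is the $\V$-category $\B^{[n]}$ of strings of $n$ composable arrows, with pointwise limits and colimits. Moreover $\Fun(D,\B^{[n]})\simeq\Fun(D,\B)^{[n]}$.
\item If $D$ is small, the functor $\V$-category $[D\op,\V]$ is complete and cocomplete, again pointwise. The Yoneda lemma holds, and the embedding $y\colon D\to[D\op,\V]$ preserves limits. The objects that are local, in the enriched sense, for a set of maps form a reflective full $\V$-subcategory.
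\item If $f\colon D\to D'$ is a functor of small $\V$-categories and $\B$ is cocomplete, restriction $f^*\colon\Fun(D',\B)\to\Fun(D,\B)$ has a left adjoint given by
\[ (f_!X)(d')=D'(f-,d')\star X. \]
The unit is invertible if $f$ is fully faithful. For $\B=\V$, the functor $f_!$ preserves weighted colimits and takes $D(d,-)$ to $D'(fd,-)$.
\end{enumerate}
\end{rec}

Fix classes of weights $\Phi$ and $\Psi$. From now on \emph{bicomplete} and \emph{bicontinuous} refer to $\Phi$-limits and $\Psi$-colimits. We assume that $\Phi$ and $\Psi$ are sets, except in the statement of Theorem~\ref{thm:general}, the last step of its proof, and its consequences.

\begin{defn}
A \emph{sketch} is a small $\V$-category $C$ with a set of \emph{marked} limit cones with weights in $\Phi$ and a set of \emph{marked} colimit cocones with weights in $\Psi$. A \emph{model} is a functor $C\to E$ taking marked cones to limit cones and marked cocones to colimit cocones. Models span a full subcategory $\Mod(C,E)\subset\Fun(C,E)$.

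A \emph{free bicompletion} of $C$ is a model $\iota\colon C\to\Lambda$ with $\Lambda$ bicomplete such that, for every bicomplete $E$, restriction is an equivalence from the $\infty$-category of bicontinuous functors $\Lambda\to E$ to $\Mod(C,E)$.
\end{defn}

Note that marked cones are required to be limit cones already in $C$. A free bicompletion is unique up to equivalence under $C$. Its opposite is a free bicompletion of $C\op$, with the roles of $\Phi$ and $\Psi$ exchanged.

Let $\widehat C\subset[C\op,\V]$ consist of the presheaves that take marked cocones to limit cones. These are the local objects for the maps $U\star yB\to yb$, so $\widehat C$ is complete and cocomplete, with pointwise limits. It contains the representables. By the Yoneda lemma, $y\colon C\to\widehat C$ is a model.

Let $C^+$ be the closure of the representables in $\widehat C$ under $\Psi$-colimits. It is essentially small. We make it a sketch by marking all its $\Psi$-colimit cocones and the images of the marked cones of $C$. Its universal property is familiar from \cite[5.3.6.2]{HTT} and \cite{He2}; we include the argument.

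\begin{lem}\label{lem:one-sided}
If $E$ has $\Psi$-colimits, then $\Mod(C^+,E)\to\Mod(C,E)$ is an equivalence.
\end{lem}

\begin{proof}
Any two functors from small $\V$-categories land in a small full subcategory of $E$ closed under $\Psi$-colimits. We may therefore assume that $E$ is small, and embed it in the cocomplete $\V$-category $E'=[E,\V]\op$. This embedding preserves colimits.

Suppose that $f\colon C\to E$ preserves the marked colimits. The functor $e\mapsto E'(f-,e)$ takes values in $\widehat C$, so $X\mapsto X\star f$ is a left adjoint $\widehat C\to E'$. Its restriction to $C^+$ is the left Kan extension $y_!f$, by \ref{rec:enriched}(d). Thus $y_!f$ preserves $\Psi$-colimits, extends $f$, and takes values in $E$.

Conversely, if $g\colon C^+\to E$ preserves $\Psi$-colimits, the counit $y_!y^*g\to g$ is a map of $\Psi$-cocontinuous functors that is invertible on $C$. It is therefore invertible. So $y_!\dashv y^*$ restricts to an equivalence between these two classes of functors. Preservation of the marked cones is the same condition on both sides.
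\end{proof}

We now alternate this construction with its dual, in the manner of the classical transfinite completions of sketches \cite{BE}.

\begin{prop}\label{prop:existence}
Every sketch has a free bicompletion $\iota\colon C\to\Lambda$. Moreover $\Lambda$ is small, $\iota$ is fully faithful, and its image generates $\Lambda$ under $\Phi$-limits and $\Psi$-colimits.
\end{prop}

\begin{proof}
Write $C^-$ for the construction dual to $C^+$. Put $C_0=C$ and $C_{\xi+1}=(C_\xi^+)^-$. At a limit ordinal take the union, marking the images of all previously marked cones and cocones. Each transition functor is fully faithful and preserves markings. A marked cone remains a limit cone in a union, because its universal property is tested against one object at a time, and similarly for cocones. So each $C_\xi$ is a sketch. For bicomplete $E$, Lemma~\ref{lem:one-sided}, its dual, and \ref{rec:enriched}(a) show by induction that $\Mod(C_\xi,E)\simeq\Mod(C,E)$.

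Choose an infinite regular cardinal $\kappa$ exceeding the number of equivalence classes of objects in the domain of each weight in $\Phi\cup\Psi$, and let $\Lambda=C_\kappa$. Any diagram in $\Lambda$ of one of these shapes lies in some $C_\xi$ with $\xi<\kappa$. It acquires the required marked limit cone or colimit cocone in $C_{\xi+1}$. Hence $\Lambda$ is bicomplete, and its models are exactly the bicontinuous functors. Each stage is generated from the previous one by marked limits and colimits, which proves the last assertion.
\end{proof}

\section{Limits and colimits in the category of factorisations}\label{sec:fact}

In this section $L$ is bicomplete, $\B$ is complete and cocomplete, and $\theta\colon P\to G$ is a transformation between arbitrary functors $L\to\B$.

\begin{defn}
We say that $\theta$ is \emph{cartesian at} a cone $(W,A,a)$ if the left-hand square below is a pullback, and \emph{cocartesian at} a cocone $(U,B,b)$ if the right-hand square is a pushout.
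\[
\xymatrix{Pa\ar[r]\ar[d] & \{W,PA\}\ar[d] & & U\star PB\ar[r]\ar[d] & Pb\ar[d]\\
Ga\ar[r] & \{W,GA\} & & U\star GB\ar[r] & Gb}
\]
We call $\theta$ \emph{cocartesian} if it is cocartesian at every $\Psi$-colimit cocone.
\end{defn}

Cocartesian transformations are closed under retracts. If $P$ is the initial functor $0$, then $\theta$ is cocartesian at a cocone exactly when $G$ takes it to a colimit cocone.

\begin{defn}
The \emph{category of factorisations} of $\theta$ is the pullback
\[
\xymatrix{\Fact(\theta)\ar[r]\ar[d]_q & \B^{[2]}\ar[d]^d\\ L\ar[r]_\theta & \B^{[1]}}
\]
in which $d$ is composition. An object consists of $x\in L$ and a factorisation $Px\to X\to Gx$ of $\theta_x$. The middle term defines a functor $m\colon\Fact(\theta)\to\B$, and $\theta q$ factors as $Pq\to m\to Gq$.
\end{defn}

Step (I) is the following result.

\begin{prop}\label{prop:fact}
The $\V$-category $\Fact(\theta)$ is bicomplete and $q$ is bicontinuous. More precisely:
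\begin{enumerate}[label=(\roman*)]
\item A cone $\lambda$ with weight in $\Phi$ is a limit cone if and only if $q\lambda$ is a limit cone and $m\to Gq$ is cartesian at $\lambda$.
\item A cocone $\nu$ with weight in $\Psi$ is a colimit cocone if and only if $q\nu$ is a colimit cocone and $Pq\to m$ is cocartesian at $\nu$.
\end{enumerate}
\end{prop}

\subsection*{Relative limits}

Given $p\colon E\to D$, call a cone $(W,A,a)$ in $E$ a \emph{$p$-limit} if for every $z\in E$ the square
\begin{equation}\label{eq:relative}
\vcenter{\xymatrix{E(z,a)\ar[r]\ar[d] & \{W,E(z,A-)\}\ar[d]\\
D(pz,pa)\ar[r] & \{W,D(pz,pA-)\}}}
\end{equation}
is a pullback in $\V$. This is the weighted form of the relative lifting property of terminal objects used in \cite[\S3]{RV}.

\begin{lem}\label{lem:relative}
A $p$-limit whose image under $p$ is a limit cone is a limit cone. If $q\colon E'\to D'$ is a pullback of $p$, then a cone in $E'$ whose image in $E$ is a $p$-limit is a $q$-limit.
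\end{lem}

\begin{proof}
In the first case the bottom map of \eqref{eq:relative} is invertible, so the top map is too.

In the second case, the square \eqref{eq:relative} for $q$ maps to the square for $p$, forming a cube. The face consisting of hom-objects into the apex is a pullback by \ref{rec:enriched}(a). The opposite face is a pullback because $\{W,-\}$ preserves pullbacks. Since the square for $p$ is a pullback, the pasting law shows that the square for $q$ is one.
\end{proof}

\begin{lem}\label{lem:composition}
A cone $(W,A,a)$ in $\B^{[2]}$ is a $d$-limit if the map
\[ a_1\to\{W,A_1\}\times_{\{W,A_2\}}a_2 \]
is invertible. Given $W$ and $A$, every $W$-weighted cone over $dA$ lifts to a cone over $A$ with this property.
\end{lem}

\begin{proof}
Put $X=\{W,A\}$, computed pointwise. The cone corresponds to a map $u\colon a\to X$, and \eqref{eq:relative} becomes
\[
\xymatrix{\B^{[2]}(Z,a)\ar[r]\ar[d] & \B^{[2]}(Z,X)\ar[d]\\
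\B^{[1]}(dZ,da)\ar[r] & \B^{[1]}(dZ,dX).}
\]
Applying $\Map_\V(v,-)$ gives the corresponding square of mapping spaces, with the tensor $v\otimes Z$ in place of $Z$. So it suffices to treat mapping spaces.

The fibre of the left-hand map over a given $dZ\to da$ is the space of diagonal fillers in the square
\[
\xymatrix{Z_0\ar[r]\ar[d] & a_0\ar[r] & a_1\ar[d]\\
Z_1\ar[r]\ar@{-->}[urr] & Z_2\ar[r] & a_2.}
\]
The corresponding fibre on the right is the space of fillers against $X_1\to X_2$. By hypothesis $a_1\to a_2$ is a pullback of $X_1\to X_2$, so composition with $u$ is an equivalence between these fibres. This proves the first claim.

A cone over $dA$ is a map $(a_0\to a_2)\to(X_0\to X_2)$. Set $a_1=X_1\times_{X_2}a_2$. The maps $a_0\to X_0\to X_1$ and $a_0\to a_2$ induce $a_0\to a_1$. We obtain an object $a\in\B^{[2]}$ and a map $a\to X$ lifting the given one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fact}]
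Suppose that $\lambda$ satisfies the two conditions in (i). Its image in $\B^{[2]}$ is a $d$-limit by Lemma~\ref{lem:composition}. By Lemma~\ref{lem:relative}, $\lambda$ is a $q$-limit and hence a limit cone.

Now take $W\in\Phi$ and a diagram $A$ in $\Fact(\theta)$. Choose a limit cone over $qA$, and lift its image under $\theta$ to $\B^{[2]}$ by Lemma~\ref{lem:composition}. A cone in a pullback is a compatible pair of cones, so this gives a cone over $A$ satisfying the two conditions. Thus the limit exists. Uniqueness of limit cones gives the converse in (i).

Statement (ii) is (i) for $\theta\op\colon G\op\to P\op$, a transformation of functors $L\op\to\B\op$.
\end{proof}

\begin{obs}[the final vertex]\label{obs:final}
Suppose that $G$ preserves $\Phi$-limits. If $q\lambda$ is a limit cone, then $m\to Gq$ is cartesian at $\lambda$ exactly when $m\lambda$ is a limit cone. So $q$ and $m$ preserve and jointly detect $\Phi$-limits, with no condition on $P$. As in \cite[\S5]{RV}, continuity is needed only at the final vertex of the simplex being attached.
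\end{obs}

\subsection*{Factorisations over a free bicompletion}

Let $\iota\colon C\to\Lambda$ be as in Proposition~\ref{prop:existence}. We record an existence statement and a uniqueness statement.

\begin{prop}\label{prop:extension}
Let $\theta\colon P\to G$ be a transformation of functors $\Lambda\to\B$. Suppose that $G$ preserves $\Phi$-limits and that $\theta\iota$ is cocartesian at each marked cocone. Then $\theta$ factors as
\[ P\xrightarrow{\ \gamma\ }H\xrightarrow{\ \eta\ }G, \]
where $H$ preserves $\Phi$-limits, $\gamma$ is cocartesian, and $\eta\iota$ is invertible.
\end{prop}

\begin{proof}
The factorisation $P\iota\to G\iota\xrightarrow{\id}G\iota$ defines a functor $s_0\colon C\to\Fact(\theta)$ with $qs_0=\iota$. It preserves the marked limits by Observation~\ref{obs:final}, and the marked colimits by Proposition~\ref{prop:fact}(ii). It therefore extends to a bicontinuous functor $s\colon\Lambda\to\Fact(\theta)$.

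The composite $qs$ is bicontinuous and restricts to $\iota$, so $qs\simeq\id_\Lambda$. Restricting $Pq\to m\to Gq$ along $s$ thus factors $\theta$ through $H=ms$. Since $s$ is bicontinuous, the same two results show that $H$ preserves $\Phi$-limits and that $\gamma$ is cocartesian. Finally $\eta\iota$ is invertible because $s\iota\simeq s_0$.
\end{proof}

\begin{lem}\label{lem:uniqueness}
Let $P\xrightarrow{\theta}G\xrightarrow{\varphi}G'$ be transformations of functors $\Lambda\to\B$. Suppose that $G$ and $G'$ preserve $\Phi$-limits and that $\theta$ and $\varphi\theta$ are cocartesian. If $\varphi\iota$ is invertible, then so is $\varphi$.
\end{lem}

\begin{proof}
Consider the objects at which $\varphi$ is invertible. They include the generators and are closed under $\Phi$-limits. For a $\Psi$-colimit cocone $(U,B,b)$, the component $\varphi_b$ is the induced map
\[ (U\star GB)\sqcup_{U\star PB}Pb\longrightarrow(U\star G'B)\sqcup_{U\star PB}Pb. \]
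So these objects are closed under $\Psi$-colimits too. By Proposition~\ref{prop:existence} they exhaust $\Lambda$.
\end{proof}

\section{Whitman's conditions via factorisations}\label{sec:whitman}

We first formulate the general theorem. Let $j\colon C\to L$ be a model of a sketch in a bicomplete $\V$-category. Its \emph{nerve} is the functor
\[ N_j\colon L\to\widehat C,\qquad x\mapsto L(j-,x), \]
which preserves all limits.

\subsection*{Whitman squares and Whitman cubes}

Let $\lambda=(W,A,a)$ be a cone and $\nu=(U,B,b)$ a cocone in $L$. Each functor $X\colon L\op\otimes L\to\V$ determines a \emph{Whitman square} $\Wh_{\lambda,\nu}(X)$, natural in $X$:
\[
\xymatrix{U\star\bigl(W\star X(A-,B-)\bigr)\ar[r]\ar[d] & W\star X(A-,b)\ar[d]\\
U\star X(a,B-)\ar[r] & X(a,b).}
\]
For the hom functor of $L$ this is the weighted form of \eqref{eq:soft}. The maps that factor through $C$ are recorded by the coend
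\[ M_j(x,z)=\int^{c\in C}L(x,jc)\otimes L(jc,z), \]
and composition gives a transformation $M_j\to L(-,-)$. The resulting map of squares
\[ \Wh_{\lambda,\nu}(M_j)\longrightarrow\Wh_{\lambda,\nu}(L(-,-)) \]
is the \emph{Whitman cube}. A cube is a \emph{pushout cube} if its last vertex is the colimit of the other seven.

\begin{thm}\label{thm:general}
Let $\Phi$ and $\Psi$ be arbitrary classes of weights. Every sketch $C$ has a free bicompletion $\iota\colon C\to\Lambda$. A model $j\colon C\to L$ in a bicomplete $\V$-category is a free bicompletion if and only if:
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item $j$ is fully faithful;
\item $N_j$ preserves $\Psi$-colimits, and $N_{j\op}\colon L\op\to\widehat{C\op}$ preserves $\Phi$-colimits;
\item the Whitman cube of every $\Phi$-limit cone and $\Psi$-colimit cocone in $L$ is a pushout cube;
\item the image of $j$ generates $L$ under $\Phi$-limits and $\Psi$-colimits.
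\end{enumerate}
If $j$ satisfies \textup{(W1)--(W3)}, its bicontinuous extension $\Lambda\to L$ is fully faithful.
\end{thm}

The theorem of the introduction follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\V$ to be spaces, use constant weights, and mark nothing. Colimits in $\widehat C$ and $\widehat{C\op}$ are then pointwise, so (W2) says that each $jc$ is an atom. Given this, $W\star M_j(A-,z)\to M_j(a,z)$ is invertible for every $z$. Hence $\Wh_{\lambda,\nu}(M_j)$ is a pushout square. A cube with this face a pushout is a pushout cube exactly when the opposite face is a pushout. So (W3) says that $L$ is soft.
\end{proof}

The same reduction applies to unmarked sketches over any $\V$. To prove Theorem~\ref{thm:general}, we restate (W3) in the language of section~\ref{sec:fact}.

\begin{obs}[the cube as a transformation]\label{obs:cube}
Suppose that $L$ is small, and let $\lambda=(W,A,a)$ be a $\Phi$-limit cone. In $[L,\V]$ it induces a map
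\[ \alpha_\lambda\colon Q_\lambda\to G_\lambda,\qquad Q_\lambda(z)=W\star L(A-,z),\qquad G_\lambda(z)=L(a,z). \]
By the Yoneda lemma, mapping $\alpha_\lambda$ into a functor $H$ gives the comparison $Ha\to\{W,HA\}$. Thus $\Map(\alpha_\lambda,H)$ is an equivalence whenever $H$ preserves $\Phi$-limits.

The counit of $j_!\dashv j^*$ gives a square
\begin{equation}\label{eq:counit}
\vcenter{\xymatrix{j_!j^*Q_\lambda\ar[r]\ar[d] & j_!j^*G_\lambda\ar[d]\\ Q_\lambda\ar[r]_{\alpha_\lambda} & G_\lambda.}}
\end{equation}
Let $P_\lambda$ be the pushout of its first three vertices and $\theta_\lambda\colon P_\lambda\to G_\lambda$ the induced map.

We have $j_!j^*L(x,-)=M_j(x,-)$, and $j_!j^*$ preserves weighted colimits. Therefore the Whitman cube of $\lambda$ and $\nu=(U,B,b)$ is obtained by applying the natural map $U\star XB\to Xb$ to the four vertices $X$ of \eqref{eq:counit}. Both sides of that map preserve pushouts in $X$. Computing the colimit of the punctured cube as an iterated pushout, we find that the cube is a pushout cube if and only if $\theta_\lambda$ is cocartesian at $\nu$. So (W3) says that every $\theta_\lambda$ is cocartesian.
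\end{obs}

\subsection*{Necessity of the conditions}

The functor $\iota\colon C\to\Lambda$ of Proposition~\ref{prop:existence} satisfies (W1) and (W4). The other two conditions each follow from Proposition~\ref{prop:extension} by a retract argument.

\begin{prop}\label{prop:atoms}
The free bicompletion satisfies \textup{(W2)}.
\end{prop}

\begin{proof}
Write $N=N_\iota$. Since $\iota$ is fully faithful, $N\iota$ is the model $y\colon C\to\widehat C$. So Proposition~\ref{prop:extension} applies to $0\to N$, with $\B=\widehat C$. It yields a bicontinuous functor $H\colon\Lambda\to\widehat C$ and a map $\eta\colon H\to N$ that is invertible on $C$.

Regard $H$ and $N$ as functors into $[C\op,\V]$; this does not change the mapping spaces between them. The counit $\iota_!\iota^*N\to N$ is invertible. Indeed, its value at $c\in C$ is the counit for $\Lambda(\iota c,-)=\iota_!C(c,-)$, which is invertible because the unit of $\iota_!\dashv\iota^*$ is. Hence $\Map(N,X)\simeq\Map(N\iota,X\iota)$ for every $X$, and in particular
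\[ \eta_*\colon\Map(N,H)\to\Map(N,N) \]
is an equivalence. So $\eta$ has a section. As a retract of $H$ in $\Fun(\Lambda,\widehat C)$, the functor $N$ preserves $\Psi$-colimits. The other half of (W2) is the same statement for $C\op$.
\end{proof}

\begin{prop}\label{prop:soft}
The free bicompletion satisfies \textup{(W3)}.
\end{prop}

\begin{proof}
Fix a $\Phi$-limit cone $\lambda$ and omit it from the notation. The vertical maps of \eqref{eq:counit} become invertible on restriction to $C$, because $\iota$ is fully faithful. So $\theta\iota$ is invertible, and in particular cocartesian at each marked cocone. The functor $G$ is representable and so preserves limits. Let $P\xrightarrow{\gamma}H\xrightarrow{\eta}G$ be the factorisation of $\theta$ given by Proposition~\ref{prop:extension}.

We claim that $\theta$ is left orthogonal to $\eta$. The map $\alpha\colon Q\to G$ is left orthogonal to $\eta$, since $\Map(\alpha,H)$ and $\Map(\alpha,G)$ are both equivalences. Because $\eta\iota$ is invertible, $\Map(\iota_!X,\eta)$ is an equivalence for every $X\in[C,\V]$. Hence $\iota_!\iota^*\alpha$ is left orthogonal to $\eta$, and so is its pushout $Q\to P$. The composite of this map with $\theta$ is $\alpha$, so the claim follows by cancellation.

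Consequently the square
\[
\xymatrix{P\ar[r]^\gamma\ar[d]_\theta & H\ar[d]^\eta\\ G\ar@{=}[r]\ar@{-->}[ur] & G}
\]
has a diagonal filler. This exhibits $\theta$ as a retract of $\gamma$ under $P$. Since $\gamma$ is cocartesian, so is $\theta$. Observation~\ref{obs:cube} completes the proof.
\end{proof}

\subsection*{Sufficiency of the conditions}

\begin{prop}\label{prop:ff}
If a model $j\colon C\to L$ satisfies \textup{(W1)--(W3)}, its bicontinuous extension $F\colon\Lambda\to L$ is fully faithful.
\end{prop}

\begin{proof}
The three conditions pass to any full subcategory that contains the image of $j$ and is closed under $\Phi$-limits and $\Psi$-colimits. We may thus assume that $L$ is small.

The action of $F$ on hom-objects gives a transformation $N_\iota\to N_jF$. Both functors are bicontinuous by (W2) and Proposition~\ref{prop:atoms}, and the transformation is invertible on $C$ by (W1). Lemma~\ref{lem:uniqueness}, with $P=0$, shows that it is invertible. Together with the dual statement, this says that
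\begin{equation}\label{eq:generators}
\Lambda(\iota c,x)\xrightarrow{\ \simeq\ }L(jc,Fx)\qquad\text{and}\qquad\Lambda(x,\iota c)\xrightarrow{\ \simeq\ }L(Fx,jc)
\end{equation}
for all $c\in C$ and $x\in\Lambda$.

By the first of these equivalences and the formula of \ref{rec:enriched}(d), the mate $\iota_!\to F^*j_!$ of $\iota^*F^*\simeq j^*$ is invertible. For $X\in[L,\V]$, it identifies the counit $\iota_!\iota^*F^*X\to F^*X$ with the image under $F^*$ of the counit $j_!j^*X\to X$, naturally in $X$.

Call $x\in\Lambda$ \emph{good} if $\Lambda(x,-)\to L(Fx,F-)$ is invertible. The generators are good by \eqref{eq:generators}. Good objects are closed under $\Psi$-colimits, since $F$ preserves these. It remains to show that the apex of a $\Phi$-limit cone $\lambda=(W,A,a)$ is good whenever all values of $A$ are good.

The action of $F$ on hom-objects induces a map of arrows $\alpha_\lambda\to F^*\alpha_{F\lambda}$, with components
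\[ \psi\colon Q_\lambda\to F^*Q_{F\lambda}\qquad\text{and}\qquad\varphi\colon G_\lambda\to F^*G_{F\lambda}. \]
Here $\psi$ is invertible because the values of $A$ are good, and $\iota^*\varphi$ is invertible by the second equivalence in \eqref{eq:generators}. By our identification of counits, this map of arrows extends to a map from the square \eqref{eq:counit} for $\lambda$ to the image under $F^*$ of the square for $F\lambda$. Its first three components are $\iota_!\iota^*\psi$, $\iota_!\iota^*\varphi$ and $\psi$, which are all invertible. Taking pushouts gives a commutative square
\[
\xymatrix{P_\lambda\ar[r]^-{\simeq}\ar[d]_{\theta_\lambda} & F^*P_{F\lambda}\ar[d]^{F^*\theta_{F\lambda}}\\
G_\lambda\ar[r]_-\varphi & F^*G_{F\lambda}.}
\]
The left-hand map is cocartesian by Proposition~\ref{prop:soft}. The right-hand map is cocartesian because $j$ satisfies (W3) and $F$ is bicontinuous. Both lower functors preserve $\Phi$-limits. So Lemma~\ref{lem:uniqueness} shows that $\varphi$ is invertible, which says that $a$ is good.
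\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose first that $\Phi$ and $\Psi$ are sets. Existence and necessity are Propositions~\ref{prop:existence}, \ref{prop:atoms} and~\ref{prop:soft}. If $j$ satisfies (W1)--(W3), then $F$ is fully faithful by Proposition~\ref{prop:ff}. Its essential image is then closed under $\Phi$-limits and $\Psi$-colimits, so (W4) makes $F$ an equivalence.

In general, write $\Phi$ and $\Psi$ as increasing unions of sets $\Phi_\xi$ and $\Psi_\xi$, indexed by the small ordinals and containing the weights of the marked cones and cocones. Let $\Lambda_\xi$ be the free $(\Phi_\xi,\Psi_\xi)$-bicompletion. For $\xi\le\zeta$ the space of $(\Phi_\xi,\Psi_\xi)$-bicontinuous functors $\Lambda_\xi\to\Lambda_\zeta$ under $C$ is contractible, so these functors form a chain. They are fully faithful by Proposition~\ref{prop:ff}, because (W1)--(W3) for a pair of classes imply the same conditions for smaller ones.

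Let $\Lambda$ be the union. Each small diagram and each weight occurs at some stage, and the limit or colimit formed there is preserved at all later stages. So $\Lambda$ is bicomplete and satisfies (W1)--(W4). A functor out of $\Lambda$ is bicontinuous exactly when its restriction to each $\Lambda_\xi$ is $(\Phi_\xi,\Psi_\xi)$-bicontinuous, which gives the universal property. Finally, if $j$ satisfies (W1)--(W3), each $\Lambda_\xi\to L$ is fully faithful. Hence so is $\Lambda\to L$, and we conclude as before.
\end{proof}

\subsection*{Consequences and examples}

The last clause of Theorem~\ref{thm:general} shows that adjoining further limits and colimits changes none of the existing hom-objects.

\begin{cor}
If $\Phi\subset\Phi'$ and $\Psi\subset\Psi'$, the free $(\Phi,\Psi)$-bicompletion of a sketch is a full subcategory of its free $(\Phi',\Psi')$-bicompletion.\qed
\end{cor}

Without relations, the generators can be recovered up to retracts.

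\begin{cor}
A bicomplete $\infty$-category is the free bicompletion of a small $\infty$-category if and only if it is soft and generated by a set of atoms. The atoms in the free bicompletion of $C$ are exactly the retracts of objects of $C$.
\end{cor}

\begin{proof}
The first statement is Theorem~\ref{thm:main}, applied to the full subcategory on the given atoms. For the second, retracts of atoms are atoms. Conversely, fix an atom $x$. If $x$ is a retract of a $\J$-colimit $\colim_kBk$, its section factors through some $Bk$, so $x$ is a retract of $Bk$. The dual holds for $\I$-limits. Hence the objects of which $x$ is \emph{not} a retract are closed under both operations. As $x$ is not among them, they cannot include all of $C$.
\end{proof}

\begin{ex}[lattices]
Let $\V=\{0<1\}$, with weights for binary meets and joins. A sketch is a poset with some marked meets and joins, and $\widehat C$ is the lattice of down-sets closed under the marked joins. Condition (W3) says that $a_1\wedge a_2\le b_1\vee b_2$ holds exactly when one of Whitman's alternatives holds or some element of $C$ lies between the two sides. This is Dean's theorem \cite{De}.
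\end{ex}

\begin{ex}[free products]
Let $\V$ be spaces, let $\I$ and $\J$ be sets of nonempty shapes, and let $(L_r)$ be a small family of small bicomplete $\infty$-categories. The $\I$-limits and $\J$-colimits of each $L_r$ remain limits and colimits in the disjoint union $C$, because a nonempty limit of empty spaces is empty. Mark them all. A model of $C$ is then a family of bicontinuous functors, so $\Lambda$ is the coproduct of the $L_r$ among bicomplete $\infty$-categories. Theorem~\ref{thm:general} characterises this coproduct and gives a recursion for its mapping spaces.
\end{ex}

\section{Free $\infty$-categories with products and coproducts}

We return to the setting of Theorem~\ref{thm:main}, writing $\Lambda$ for the free bicompletion of $C$.

\begin{ex}[joins]\label{ex:join}
Suppose that $\I$ and $\J$ contain the empty shape, so that $\Lambda$ has a terminal object $1$ and an initial object $0$. Take $I\in\I$ and $J\in\J$, and let $A$ be constant at $0$ and $B$ constant at $1$. The spaces $\Lambda(0,1)$, $\Lambda(0,b)$ and $\Lambda(a,1)$ are contractible. So \eqref{eq:soft} gives
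\[ \Lambda\bigl(\lim_I0,\ \colim_J1\bigr)\simeq|I|\sqcup_{|I|\times|J|}|J|, \]
the join of the classifying spaces. If $I$ and $J$ are sets, this is the complete bipartite graph on them. For two-element sets it is the circle mentioned in the introduction.
\end{ex}

For general shapes, these joins have homotopy in arbitrarily high degrees. For discrete shapes there is a sharp bound. Call a class of sets \emph{rich} if it contains both the empty set and a set with at least two elements.

\begin{thm}\label{thm:coherence}
Let $\I$ and $\J$ be classes of sets.
\begin{enumerate}[label=(\roman*)]
\item If the mapping spaces of $C$ are $1$-truncated, so are those of $\Lambda$.
\item If $C$ is an ordinary category, then $\Lambda$ is an ordinary category if and only if at least one of $\I$ and $\J$ is not rich.
\end{enumerate}
\end{thm}

\begin{rec}[graphs of groups]\label{rec:graphs}
Call a map of spaces \emph{$\pi_1$-injective} if it is injective on fundamental groups at every base point. If $Y\leftarrow X\to Z$ are $\pi_1$-injective maps of $1$-truncated spaces, their homotopy pushout is $1$-truncated, and the maps into it from $Y$ and $Z$ are $\pi_1$-injective. This is \cite[Theorem 1B.11]{Ha}, applied to each component of the double mapping cylinder.
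\end{rec}

\begin{proof}[Proof of Theorem~\ref{thm:coherence}]
Define \emph{terms} inductively. An object of $C$ is a term, and so are the formal expressions $\prod_{i\in I}s_i$ and $\coprod_{k\in J}t_k$ for families of terms indexed by $I\in\I$ and $J\in\J$. Every object of $\Lambda$ is equivalent to the value of a term, since $C$ generates. We use well-founded induction on pairs of terms $(s,t)$, in which either entry may be replaced by an immediate subterm.

If $s$ is a coproduct or $t$ is a product, then $\Lambda(s,t)$ is a product of earlier mapping spaces. If both are generators, it is a mapping space of $C$. If $s$ is a generator and $t$ a coproduct, or $s$ is a product and $t$ a generator, it is a disjoint union of earlier mapping spaces, because generators are atoms. In the remaining case $s=\prod_is_i$ and $t=\coprod_kt_k$, and softness presents $\Lambda(s,t)$ as the homotopy pushout of
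\begin{equation}\label{eq:span}
\coprod_i\Lambda(s_i,t)\longleftarrow\coprod_{i,k}\Lambda(s_i,t_k)\longrightarrow\coprod_k\Lambda(s,t_k).
\end{equation}

For (i), we prove three statements simultaneously:
\begin{enumerate}[label=(\alph*)]
\item $\Lambda(s,t)$ is $1$-truncated;
\item if $s=\prod_is_i$, each $\Lambda(s_i,t)\to\Lambda(s,t)$ is $\pi_1$-injective;
\item if $t=\coprod_kt_k$, each $\Lambda(s,t_k)\to\Lambda(s,t)$ is $\pi_1$-injective.
\end{enumerate}
If $s$ is a coproduct, then (b) is vacuous, while (a) and (c) follow because $1$-truncated spaces and $\pi_1$-injective maps are closed under products. The case where $t$ is a product is dual. The case of two generators is the hypothesis. In the two disjoint union cases, the maps in question are inclusions of summands. In the remaining case, the left leg of \eqref{eq:span} is $\pi_1$-injective by (c) for the pairs $(s_i,t)$, and the right leg by (b) for the pairs $(s,t_k)$. All three statements then follow from \ref{rec:graphs}.

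For (ii), suppose that both classes are rich. Example~\ref{ex:join} produces a mapping space that is a graph containing a cycle, so $\Lambda$ is not an ordinary category.

Otherwise we may assume by duality that $\J$ is not rich. We prove that $\Lambda(s,t)$ is a set, and that if $t=\coprod_{k\in J}t_k$ then
\begin{equation}\label{eq:injective}
\coprod_{k\in J}\Lambda(s,t_k)\to\Lambda(s,t)
\end{equation}
is injective. Products and disjoint unions of sets are sets, and \eqref{eq:injective} is bijective when $s$ is a generator. So only two cases need attention, both with $t$ a coproduct.

If $s=\coprod_{r\in R}s_r$, then \eqref{eq:injective} is the composite
\[ \coprod_{k\in J}\prod_{r\in R}\Lambda(s_r,t_k)\to\prod_{r\in R}\coprod_{k\in J}\Lambda(s_r,t_k)\to\prod_{r\in R}\Lambda(s_r,t). \]
The second map is injective by induction. The first is injective unless $R$ is empty and $J$ has at least two elements, which is excluded since $R,J\in\J$.

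If $s$ is a product, the left leg of \eqref{eq:span} is an injection of sets by induction. The homotopy pushout is therefore the ordinary pushout of sets, and \eqref{eq:injective} is injective as a pushout of that leg.
\end{proof}

\begin{rmk}
Passage to the homotopy category preserves products and coproducts. For discrete shapes and an ordinary category $C$, the homotopy category of $\Lambda$ is therefore the classical free bicompletion, studied in the finite case in \cite{CSe,CSa}. Cockett and Santocanale trace the difficulty of its word problem to the two units, in whose presence coproduct injections need not be monic. For binary products and coproducts, Theorem~\ref{thm:coherence} shows that the classical category keeps its universal property among $\infty$-categories if either unit is omitted. With both units it loses that property, and the universal object is a $(2,1)$-category.
\end{rmk}

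\end{document}
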